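\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\clo}{\mathrm{S}^1}

\begin{document}

\title{A short proof of the absence of invariant 1-distributions
for $C^{1+bv}$ circle diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A circle homeomorphism of irrational rotation number preserves exactly one probability
measure. For a diffeomorphism, it makes sense to ask whether uniqueness persists among
distributions. A.~Avila and A.~Kocsard \cite{AK} proved that it does in class $C^{\infty}$,
and A.~Navas and M.~Triestino \cite{NT} settled the case of order one under the hypothesis
of Denjoy's theorem. The purpose of this Note is to give a short and elementary proof of
the latter result.

\vspace{0.3cm}

\noindent{\bf Theorem A [A. Navas \& M. Triestino].} {\em Let $f$ be a $C^{1+bv}$ circle
diffeomorphism of irrational rotation number, and let $\mu$ be its invariant probability
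measure. Then every $f$-invariant 1-distribution is a scalar multiple of $\mu$.}

\vspace{0.3cm}

The class $C^{1+bv}$ consists of the $C^1$ diffeomorphisms whose derivative has bounded
variation. A 1-distribution is a continuous linear map $L \colon C^1(\clo) \to \mathbb{R}$,
and it is invariant if $L(u \circ f) = L(u)$ for all $u$. We write $\lambda$ for the
Lebesgue measure on $\clo = \mathbb{R}/\mathbb{Z}$.

The proof in \cite{NT} approximates $C^1$ functions by coboundaries. It combines the
Hahn-Banach theorem with a theorem of R.~Douady and J.-C.~Yoccoz \cite{DY}, according to
which $\lambda$ is the only {\em 1-automorphic} probability measure, that is, the only one
for which $\varphi$ and $(\varphi \circ f) Df$ always have the same integral. A second
approximation, based on Denjoy's inequality for $Df^{q_k}$, is then needed to correct the
means of the approximating functions. E.~de Faria, P.~Guarino and B.~Nussenzveig \cite{FGN}
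follow this approach for multicritical circle maps. In \cite{Na}, Navas gives a simpler
$L^1$ version, in which the ergodicity of $\lambda$ replaces \cite{DY} and the correction
of the means remains; this version only reaches the distributions
$u \mapsto \int u' \xi \, d\lambda$ with $\xi$ bounded.

The argument below needs no approximation by coboundaries, no correction of means, no
uniqueness theorem for automorphic measures and no ergodicity. An invariant distribution
gives a signed measure that is 1-automorphic up to an error $c\lambda$. Instead of showing
that $c$ vanishes, we just keep track of its sign. This yields an inequality for the
positive part of the measure under $f$, and the same inequality for the negative part
under $f^{-1}$. Such an inequality forces a measure to dominate a multiple of $\lambda$,
and two mutually singular measures cannot both dominate a positive one. The only result
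from dynamics that we quote is Denjoy's theorem, and Section II recalls how even this
follows from the one estimate that we use.

The individual tools are not new. The formula $L(u) = \int u' d\nu$ serves in
\cite[Section II]{NT} to build $C^1$ counter-examples to Theorem A. Our Lemma is the
classical counting behind the Denjoy-Koksma inequality, together with Denjoy's control of
distortion (see \cite{He,book}). Transporting a density around the circle with bounded
distortion is the idea of the ergodicity theorem of A.~Katok and M.~Herman
(see \cite{He,KH}), and it is applied to automorphic measures in \cite[Section 5]{FGN}.
What we add is the one-sided form of this idea, and its use for $f$ and $f^{-1}$ at once.

\vspace{0.4cm}

\noindent{\bf I. No invariant distributions via the Jordan decomposition.}
Let $f$ be as in Theorem A, let $\rho$ be its rotation number, and let $V < \infty$ be the
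total variation of $\log Df$. We say that a finite signed Borel measure $\sigma$ is
{\em sub-automorphic} for $f$ if, for every bounded Borel function $\varphi \geq 0$,
\begin{equation}\label{sub}
\int \varphi \, d\sigma \leq \int (\varphi \circ f) \, Df \, d\sigma.
\end{equation}
This property passes to the positive part $\sigma^+$. Indeed, if $E$ is the positive set
of a Hahn decomposition of $\sigma$, then
$$\int \varphi \, d\sigma^+ = \int \varphi \mathbf{1}_E \, d\sigma
\leq \int \big( (\varphi \mathbf{1}_E) \circ f \big) Df \, d\sigma
\leq \int (\varphi \circ f) \, Df \, d\sigma^+.$$

\vspace{0.2cm}

\noindent{\bf Proposition.} {\em If $\sigma$ is a finite positive measure that is
sub-automorphic for $f$, then for every Borel set $A$,}
\begin{equation}\label{dom}
\sigma(\clo) \, \lambda(A) \leq 5 e^{5V} \sigma(A).
\end{equation}

\vspace{0.2cm}

We first deduce Theorem A from this. Let $L$ be an invariant 1-distribution. After
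subtracting $L(1) \mu$, we have $L(1) = 0$, and we must show that $L = 0$. To a continuous
function $w$ associate the $C^1$ function on the circle
$$u_w(x) := \int_0^x \Big( w(t) - \int w \, d\lambda \Big) dt.$$
By the Riesz representation theorem, $L(u_w) = \int w \, d\nu$ for a finite signed measure
$\nu$. Since $u_1 = 0$, and $u_{u'} = u - u(0)$ for every $C^1$ function $u$, we have
$$\nu(\clo) = 0 \qquad \mbox{and} \qquad L(u) = \int u' \, d\nu.$$
The equality $L(u_w \circ f) = L(u_w)$ now reads
\begin{equation}\label{forward}
\int (w \circ f) \, Df \, d\nu = \int w \, d\nu + c \int w \, d\lambda,
\qquad \mbox{where } \ c := \int Df \, d\nu.
\end{equation}
This is an identity between finite signed measures, so it holds for all bounded Borel
functions $w$. Letting $g := f^{-1}$ and $w := (\varphi \circ g) Dg$, it becomes
\begin{equation}\label{backward}
\int (\varphi \circ g) \, Dg \, d\nu = \int \varphi \, d\nu - c \int \varphi \, d\lambda.
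\end{equation}

Changing $L$ into $-L$ if necessary, we may suppose that $c \geq 0$. Then $\nu$ is
sub-automorphic for $f$ by (\ref{forward}), and $-\nu$ is sub-automorphic for $g$ by
(\ref{backward}). Hence so are their respective positive parts, $\nu^+$ and $\nu^-$.
Note that $g$ also satisfies the hypotheses of Theorem A, with the same $V$. The measures
$\nu^+$ and $\nu^-$ have the same mass $m$, and there is a partition $\clo = A \sqcup B$
into Borel sets with $\nu^+(A) = \nu^-(B) = 0$. The Proposition, applied to $(f,\nu^+)$
and to $(g,\nu^-)$, gives
$$m = m \lambda(A) + m \lambda(B) \leq 5e^{5V} \big( \nu^+(A) + \nu^-(B) \big) = 0.$$
Thus $\nu = 0$, so $L = 0$, and Theorem A follows.

\vspace{0.3cm}

It remains to prove the Proposition. By Denjoy's theorem (see \cite[Chapter 3]{book}),
there is an orientation-preserving circle homeomorphism $h$ such that
$h \circ f = h + \rho$. By Dirichlet's theorem, there are irreducible fractions $p/q$ with
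$q > 5$ arbitrarily large and $|\rho - p/q| < 1/q^2$. For such a fraction, we call
{\em $q$-arc} any arc of the form $h^{-1} \big( [a, a + 3/q) \big)$, where $a \in \clo$.

\vspace{0.3cm}

\noindent{\bf Lemma.} {\em Let $J$ be a $q$-arc. Then:}

\noindent (i) {\em each point of the circle lies in at least one and at most five of the
arcs $f^k(J)$, $0 \leq k < q$;}

\noindent (ii) {\em $Df^k(x) \leq e^{5V} Df^k(y)$ for all $x,y \in J$ and $0 \leq k \leq q$.}

\vspace{0.2cm}

\noindent{\bf Proof.} A point $z$ lies in $f^k(J)$ exactly when $h(z) - k\rho$ lies in
$[a, a+3/q)$. For $0 \leq k < q$, the point $h(z) - k\rho$ is within $1/q$ of
$h(z) - kp/q$, and the latter $q$ points are equally spaced on the circle. One of them
belongs to $[a + 1/q, a + 2/q)$, and only five belong to $[a - 1/q, a + 4/q)$. This
proves (i).

By the chain rule,
$$\big| \log Df^k(x) - \log Df^k(y) \big| \leq
\sum_{j=0}^{q-1} \big| \log Df (f^j(x)) - \log Df (f^j(y)) \big|.$$
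The $j$-th term is at most the variation of $\log Df$ on the subarc of $f^j(J)$ joining
$f^j(x)$ and $f^j(y)$. These subarcs cover no point more than five times, so the sum is
at most $5V$. $\hfill\square$

\vspace{0.3cm}

\noindent{\bf Proof of the Proposition.} Let $J$ be a $q$-arc and let $0 \leq k < q$. We
apply (\ref{sub}) $k$ times, starting from the indicator function of $f^k(J)$, and then we
use (ii) and the mean value theorem:
$$\sigma(f^k(J)) \leq \int_J Df^k \, d\sigma
\leq e^{5V} \, \frac{\lambda(f^k(J))}{\lambda(J)} \, \sigma(J).$$
Summing over $k$ and using both halves of (i), we obtain
$\sigma(\clo) \leq 5e^{5V} \sigma(J) / \lambda(J)$. This is (\ref{dom}) for $q$-arcs.

Any open arc contains finitely many disjoint $q$-arcs that fill it up to at most two arcs,
whose images under $h$ have length at most $3/q$. As $h^{-1}$ is uniformly continuous, the
length of this remainder tends to $0$ as $q \to \infty$. Hence (\ref{dom}) holds for open
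arcs, and therefore for open sets. By the outer regularity of $\sigma$, it holds for all
Borel sets. $\hfill\square$

\vspace{0.4cm}

\noindent{\bf II. Classical results recovered along the way.}
The proof of Theorem A is complete. The two remarks below are not needed for it; they show
that the theorems on which the earlier arguments rest come out of the present one.

\vspace{0.3cm}

\noindent{\bf Remark 1.} If $\nu$ is a 1-automorphic signed measure, then
$u \mapsto \int u' d\nu$ is invariant and vanishes on constants, so it is zero by
Theorem A. Thus $\nu$ annihilates all continuous functions of zero $\lambda$-mean, and it is
a multiple of $\lambda$ (compare \cite[Section II]{NT}). This is the uniqueness theorem of
Douady and Yoccoz for the exponent $1$. Taking for $\nu$ the restriction of $\lambda$ to an
invariant Borel set gives the ergodicity theorem of Katok and Herman.

\vspace{0.3cm}

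\noindent{\bf Remark 2.} The proof of the Lemma does not use the injectivity of $h$, so it
applies to Poincar\'e's semiconjugacy (a continuous monotone map of degree one with
$h \circ f = h + \rho$). Denjoy's theorem then follows by the usual argument. Suppose that
$I := h^{-1}(t)$ is an arc of positive length. Its iterates $f^n(I) = h^{-1}(t + n\rho)$ are
pairwise disjoint, so their lengths tend to $0$ as $|n| \to \infty$. The $q$-arc with
$a = t - 1/q$ contains both $I$ and $f^{-q}(I)$, so (ii) for $k = q$ and the mean value
theorem give
$$\lambda(I)^2 \leq e^{5V} \lambda(f^q(I)) \, \lambda(f^{-q}(I)),$$
which is impossible for large $q$. Hence $h$ is a homeomorphism.

\end{document}
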